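\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\e{\varepsilon}
\def\Om{\Omega}
\def\om{\omega}
\def\tht{\theta}
\def\p{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\g{\gamma}
\def\l{\lambda}
\def\z{\zeta}
\def\vr{\varrho}
\def\vt{\vartheta}
\def\R{\mathbb{R}}
\def\hf{\mathfrak{h}}
\def\cL{\mathcal{L}}
\def\Ho{\mathring{W}_2^1}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\av}[1]{\langle #1\rangle_k}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Exact order of uniform convergence for problems with perforation along a manifold and a nonlinear Robin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
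\maketitle

\begin{abstract}
We study a second order elliptic equation in a multidimensional domain perforated by small cavities along a hypersurface, with a nonlinear Robin condition on the cavities. For every admissible perforation we determine, up to constant factors, the homogenization error in $W_2^1$ taken uniformly in the $L_2$-norm of the right hand side. It is the sum of two quantities defined by the geometry alone. As a consequence, the convergence is uniform if and only if the area measures of the cavities converge weakly, uniformly with respect to translations. For the error in $L_2$ we prove a lower bound valid for all perforations and an upper bound in which every term is order sharp.
\end{abstract}

\section{Introduction}

Domains perforated by many small cavities near a hypersurface are a classical subject of homogenization theory, see \cite{MK}, \cite{GPS} and the references therein. As the perforation becomes finer, the cavities are replaced by a transmission condition on the hypersurface. The classical theorems establish this for a fixed right hand side. An operator estimate is a stronger statement: it bounds the error uniformly in the $L_2$-norm of the right hand side. For linear problems it gives norm resolvent convergence.

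For cavities filling the whole domain, operator estimates were proved in \cite{AP}, \cite{KP}, \cite{BK}, \cite{B1}, \cite{B2}, and for the Steklov problem in \cite{KT}. In \cite{BK}, \cite{B2} their order sharpness was tested on particular examples; the sharpness of the $L_2$-estimate was left open in \cite{B2}. Perforation along a planar curve was treated in \cite{BCD}. Multidimensional perforations along a manifold or along the boundary, with the Dirichlet condition in the limit, were studied in \cite{BM1}, \cite{Mu}.

The work closest to ours is that of Borisov and Mukhametrakhimova \cite{BM}. There the cavities have size of order $\e\eta$, lie at mutual distances at least of order $\e$, and carry a nonlinear Robin condition. The limit is a nonlinear delta-interaction. The error is bounded by $C(\e^{1/2}+\kappa)$ in $W_2^1$ and, for right hand sides vanishing in the cavities, by $C(\e+\kappa)$ in $L_2$. Here $\kappa$ is a multiplier norm of the difference between the area density of the cavities and its limit. The convergence $\kappa\to0$ is a hypothesis in \cite{BM}. For periodic perforations it is verified with $\kappa=O(\e^{1/2})$, so that both bounds become $\e^{1/2}$. No lower bounds are given. To our knowledge, these are the best estimates available for this problem.

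In the present paper we replace the $W_2^1$-estimate by a two-sided one, valid for each individual perforation. The exact order is $\sigma+\mu$, where $\sigma$ measures the volume of the cavities against capacity, and $\mu$ is a multiplier norm weaker than $\kappa$. The sum $\sigma+\mu$ can be smaller than $\e^{1/2}+\kappa$ by a power of $\e$. We also show that the hypothesis $\kappa\to0$ is necessary, and that it is equivalent to a weak convergence of measures. In $L_2$ we obtain, in particular, the exact order $\e$ for periodic perforations with $\eta=1$. The assumptions are weaker than in \cite{BM}: the cavities may have unrelated sizes, the limiting density is merely bounded, and a single inequality replaces the two conditions on the shapes. We also prove that one of those two conditions implies the other, which answers a question asked in \cite[Sect.~2]{BM}.

Several of our tools come from earlier work. The smeared area density and the use of duality for the $L_2$-norm are taken from \cite{BM}. For perturbations of coefficients in a fixed domain, Borisov \cite{B3} showed that norm resolvent convergence is equivalent to convergence in a space of multipliers and to convergence of local means; Theorem~\ref{th2} is an analogue of this result. The use of a Hardy inequality for positive potentials in the study of multipliers goes back to Maz'ya and Verbitsky \cite{MV}. The dyadic truncation in Lemma~\ref{lm:mu} is Maz'ya's device for proving capacitary inequalities \cite{Ma}.

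The paper is organized as follows. Section~\ref{s2} contains the problem and the results, and Section~\ref{s3} gives examples of perforations. Auxiliary lemmas are collected in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} treat the two parts of the $W_2^1$-error, and Section~\ref{s7} treats the $L_2$-error.

\section{Statement of the problem and main results}\label{s2}

Let $\Om$ be a domain in $\R^n$, $n\ge3$. Let $S$ be a $C^2$-hypersurface without boundary, closed as a subset of $\R^n$, with a continuous unit normal $\nu$. Both $\Om$ and $S$ may be unbounded.
\begin{enumerate}
\item[A1.] For some $\tau_0>0$ the map $(s,\tau)\mapsto s+\tau\nu(s)$ is one-to-one from $S\times(-2\tau_0,2\tau_0)$ into $\Om$.
\end{enumerate}
Thus $\tau$ is the signed distance to $S$. We put $\Pi_t:=\{|\tau|<t\}$ and $S_t:=\{\tau=t\}$. The field $\nu=\nabla\tau$ is Lipschitz in $\Pi_{\tau_0}$, and the surfaces $S_t$, $|t|\le\tau_0$, have local charts with uniformly bounded $C^2$-norms.

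We denote by $\|\cdot\|_Q$ and $(\cdot,\cdot)_Q$ the norm and the scalar product in $L_2(Q)$, and by $\|\cdot\|_{m,Q}$ the norm in $W_2^m(Q)$. We omit $Q$ if $Q=\R^n$. Functions in $L_2(\Om)$ and $\Ho(\Om)$ are extended by zero. The ball of radius $t$ centred at $M$ is $B_t(M)$.

For each small $\e>0$ let $\{\om_k\}$ be a non-empty, at most countable family of open sets with Lipschitz boundaries, called cavities. Their dependence on $\e$ is not shown. We put $\tht:=\bigcup_k\om_k$ and $\Om^\e:=\Om\setminus\overline\tht$. The constants $b>1$, $R_0$, $c_1$, $c_2$ in the next two conditions are independent of $k$ and $\e$.
\begin{enumerate}
\item[A2.] There are points $M_k$ and numbers $0<r_k\le\e$ such that
\[
\om_k\subset B_{r_k}(M_k),\quad |\om_k|\ge c_1r_k^n,\quad \dist(M_k,S)\le R_0\e,\quad |M_k-M_j|\ge2b\e\ \ (j\ne k).
\]
\item[A3.] Let $B^k:=B_{br_k}(M_k)$ and $D^k:=B^k\setminus\overline{\om_k}$. For all $v\in W_2^1(D^k)$ vanishing on $\p B^k$,
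\begin{equation}\label{A3}
\|v\|_{\p\om_k}^2\le c_2r_k\|\nabla v\|_{D^k}^2.
\end{equation}
\end{enumerate}
We write $r:=\sup_kr_k$, $\eta:=r/\e\in(0,1]$ and $b_*:=(b+1)/2$. Conditions A1--A3 are assumed throughout.

Consider the expression
\[
\cL:=-\dvr A\nabla+\sum_{j=1}^nA_j\p_j+A_0-\l .
\]
Here $A$ is a real symmetric matrix with entries in $W_\infty^1(\Om)$ and $A\ge c_0>0$. The functions $A_j,A_0\in L_\infty(\Om)$ are complex, and $\l$ is real. The form of $\cL$ on a set $Q$ is
\[
\hf_Q(u,v):=(A\nabla u,\nabla v)_Q+\sum_{j=1}^n(A_j\p_ju,v)_Q+((A_0-\l)u,v)_Q .
\]
The nonlinearity $a:\R^n\times\mathbb{C}\to\mathbb{C}$ satisfies
\begin{equation}\label{a}
a(x,0)=0,\qquad |a(x,u)-a(x,v)|\le a_0|u-v|,\qquad |a(x,u)-a(y,u)|\le a_0|u||x-y|.
\end{equation}
Only its values near $S$ matter. For a function $u$ we write $a(u)$ instead of $a(\cdot,u(\cdot))$. Note that $|a(u)|+|\nabla a(u)|\le C(|u|+|\nabla u|)$.

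Given $f\in L_2(\Om)$, the perturbed problem is
\begin{equation}\label{Pe}
\cL u_\e=f\ \text{ in }\Om^\e,\qquad u_\e=0\ \text{ on }\p\Om,\qquad A\nabla u_\e\cdot\mathrm{n}+a(u_\e)=0\ \text{ on }\p\tht,
\end{equation}
where $\mathrm{n}$ is the normal pointing into $\tht$. Let $\a^0\in L_\infty(S)$. This function may depend on $\e$, provided it stays bounded. The homogenized problem is
\begin{equation}\label{P0}
\cL u_0=f\ \text{ in }\Om\setminus S,\qquad u_0=0\ \text{ on }\p\Om,\qquad [u_0]_S=0,\qquad [A\nabla u_0\cdot\nu]_S=\a^0a(u_0),
\end{equation}
where $[u]_S:=u|_{\tau=+0}-u|_{\tau=-0}$. The solutions are weak: $u_\e\in W_2^1(\Om^\e)$ vanishes on $\p\Om$, $u_0\in\Ho(\Om)$, and
\[
\hf_{\Om^\e}(u_\e,v)+(a(u_\e),v)_{\p\tht}=(f,v)_{\Om^\e},\qquad
\hf_\Om(u_0,v)+(\a^0a(u_0),v)_S=(f,v)_\Om
\]
for all $v$ in the respective spaces. We study the errors
\[
E_1:=\sup_f\frac{\|u_\e-u_0\|_{1,\Om^\e}}{\|f\|},\qquad E_0:=\sup_f\frac{\|u_\e-u_0\|_{\Om^\e}}{\|f\|},
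\]
where the suprema are over all non-zero $f\in L_2(\Om)$ vanishing in $\tht$. The values of $f$ in $\tht$ do not enter (\ref{Pe}), and this restriction only strengthens the lower bounds.

We now define the geometric quantities. The first is
\[
\sigma:=\sup_{u\in W_2^1(\R^n)}\frac{\|u\|_\tht}{\|u\|_1}.
\]
Lemma~\ref{lm:sigma} will show that
\begin{equation}\label{sig}
c\Big(\e^2\eta^2+\sup_{y}\sum_{M_k\in B_1(y)}r_k^n\Big)\le\sigma^2\le C(\e^2\eta^2+\e\eta^n).
\end{equation}
Next, fix $R>R_0+b$ and put $\hat B^k:=B_{R\e}(M_k)$. Choose any functions $\z_k$ on $S$ that vanish outside $\hat B^k$ and satisfy $0\le\z_k\le C\e^{1-n}$ and $\int_S\z_k\,ds=1$. We let
\[
\a^\e:=\sum_k|\p\om_k|\z_k,\qquad \b:=\a^\e-\a^0,
\]
and introduce three multiplier norms of $\b$:
\[
\mu:=\sup_{u,v}\frac{|(\b u,v)_S|}{\|u\|_2\|v\|_1},\qquad
\kappa:=\sup_{u,v}\frac{|(\b u,v)_S|}{\|u\|_1\|v\|_1},\qquad
\vr:=\sup_{u,v}\frac{|(\b u,v)_S|}{\|u\|_{1,S}\|v\|_{1,S}}.
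\]
Another choice of $\z_k$ changes $\mu$ and $\kappa$ by at most $C\sigma$, see Lemma~\ref{lm:ext}. In \cite{BM} the functions $\z_k$ are smooth bumps with integrals $1+O(\e)$. For the normalized bumps, $\kappa$ is equivalent to the norm $\|\a^\e-\a^0\|_S$ in the notation of that paper, up to an additive term $O(\e\eta^{n-1})$.

If $a\equiv0$, then $\b$ plays no role. A lower bound involving $\b$ therefore needs some non-degeneracy of $a$.
\begin{enumerate}
\item[A4.] There are $t_1,\ldots,t_m\in\mathbb{C}$ and $a_1>0$ such that $\max_i|a(x,t_i)|\ge2a_1$ for all $x\in S$.
\end{enumerate}
If $a$ is independent of $x$, this just means that $a\not\equiv0$. If $S$ is compact, it means that $a(x,\cdot)\not\equiv0$ for each $x\in S$.

Below $c$ and $C$ denote positive constants. They may depend on $n$, $\l$, the coefficients, the constants in the assumptions and the bound for $\a^0$, but not on $\e$, $f$ or the particular perforation. We write $X\asymp Y$ if $cY\le X\le CY$. All theorems hold for each $\l<\l_0$ and all sufficiently small $\e$, where $\l_0<0$ is independent of $\e$ and $f$.

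\begin{theorem}\label{th1}
Problems (\ref{Pe}) and (\ref{P0}) are uniquely solvable, and for all $f\in L_2(\Om)$
\begin{equation}\label{main}
\|u_\e-u_0\|_{1,\Om^\e}\le C(\sigma+\mu)\|f\|.
\end{equation}
One always has $E_1\ge c\sigma$. Moreover,
\[
E_1\asymp\sigma\quad\text{if }a\equiv0,\qquad\qquad E_1\asymp\sigma+\mu\quad\text{if A4 holds.}
\]
\end{theorem}

The second theorem is a criterion for uniform convergence.

\begin{theorem}\label{th2}
Let A4 hold. As $\e\to0$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $E_1\to0$;
\item[(ii)] $E_0\to0$;
\item[(iii)] $\kappa\to0$;
\item[(iv)] for each $\phi\in C_0^\infty(\R^n)$,
\[
\sup_{y\in\R^n}\bigg|\int_{\p\tht}\phi(x-y)\,ds-\int_S\a^0(x)\phi(x-y)\,ds\bigg|\to0.
\]
\end{enumerate}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) do not need A4. If $S$ is compact, every sequence $\e\to0$ has a subsequence along which (i)--(iv) hold with some fixed $\a^0\in L_\infty(S)$.
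\end{theorem}

The third theorem concerns the $L_2$-norm.

\begin{theorem}\label{th3}
Let $A_j\in W_\infty^1(\Om)$, $j=1,\ldots,n$. Then
\begin{equation}\label{L2}
c\sigma^2\le E_0\le C(\e^2\eta^2+\e\eta^{n-1}+\vr),
\end{equation}
and $E_0\asymp\sigma^2$ if $a\equiv0$. For arbitrary $f\in L_2(\Om)$,
\[
\|u_\e-u_0\|_{\Om^\e}\le E_0\|f\|_{\Om^\e}+C\sigma\|f\|_\tht .
\]
For any prescribed $\eta(\e)\in(0,1]$ and $\vr(\e)\in[0,1]$ there is a problem for which the upper bound in (\ref{L2}) is attained in order.
\end{theorem}

The rates become explicit when each cavity can be assigned a piece of $S$ of the right mass. No periodicity is needed.

\begin{theorem}\label{th4}
Let $r_k\ge c\e\eta$ for all $k$ and $|\a^0|\le C\eta^{n-1}$. Suppose that $S$ is a disjoint union of measurable sets $Q_k\subset\hat B^k$ such that
\[
|Q_k|\ge c\e^{n-1},\qquad \bigg||\p\om_k|-\int_{Q_k}\a^0\,ds\bigg|\le C\e\eta^{n-1}|Q_k|.
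\]
Then $E_1\asymp\e\eta+\e^{1/2}\eta^{n/2}$ for every $a$. If also $A_j\in W_\infty^1(\Om)$, then
\[
c(\e^2\eta^2+\e\eta^n)\le E_0\le C(\e^2\eta^2+\e\eta^{n-1}).
\]
In particular, $E_0\asymp\e$ if $\eta$ is bounded away from zero.
\end{theorem}

Let us compare these results with \cite{BM}. The perforations considered there satisfy A1--A3 after a rescaling of $\e$, see Lemma~\ref{lm:shape}. Since $\sigma\le C\e^{1/2}$, $\mu\le\kappa$ and $\vr\le C\kappa$, estimates (\ref{main}) and (\ref{L2}) contain the bounds $\e^{1/2}+\kappa$ and $\e+\kappa$ of \cite[Thms.~2, 4]{BM}. Both terms of the first bound can be too large. The term $\e^{1/2}$ is too large when $\eta\to0$, by Theorem~\ref{th4}, and the term $\kappa$ is too large in the example of Subsection~\ref{ss:gap}.

For $\a^0=0$ we have $\mu+\vr\le C\eta^{n-1}$. With (\ref{sig}) this recovers \cite[Thm.~1]{BM}, and it improves the rate $\e^2\eta+\eta^{n-1}$ of \cite[Thm.~3]{BM} to $\e^2\eta^2+\eta^{n-1}$.

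The quantities $\sigma$ and $\mu$ involve neither $\cL$ nor $a$. By Maz'ya's criterion \cite{Ma}, $\sigma^2$ is equivalent to the supremum of $|K\cap\tht|/\operatorname{cap}K$ over compact sets $K$, where $\operatorname{cap}$ is the $W_2^1$-capacity. If $n=3$ and $S$ is compact, then $\mu$ is equivalent to the norm of $\b$ in $W_2^{-1/2}(S)$, because functions in $W_2^2(\R^3)$ are multipliers in $W_2^1(\R^3)$.

Our description of $E_0$ is less complete than that of $E_1$. If $a\not\equiv0$ and the two sides of (\ref{L2}) have different orders, we do not determine $E_0$ for each individual perforation.

\section{Examples of perforations}\label{s3}

\subsection{Shapes of the cavities}

Inequality (\ref{A3}) is invariant under dilations. By the trace theorem it holds for cavities similar to finitely many fixed Lipschitz domains with connected exteriors. The next lemma covers the cavities of \cite{BM}. Its second statement says that Condition A4 of that paper follows from Conditions A2 and A3 of that paper.

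\begin{lemma}\label{lm:shape}
Let $\om\subset B_1(0)$ be a domain with $C^2$-boundary, outward normal $\mathrm N$ and connected exterior. Suppose that $(y,\rho)\mapsto y+\rho\mathrm N(y)$ is one-to-one on $\p\om\times[0,\rho_0]$, where $0<\rho_0\le b_*-1$. Then (\ref{A3}) holds for $\om_k=M_k+r_k\om$.

Moreover, there is a vector field $X$ in $B_{b_*}(0)\setminus\overline\om$ such that $\int\dvr X\,dx=0$, the outward normal component of $X$ equals $-1$ on $\p\om$ and is constant on $\p B_{b_*}(0)$, and $|X|+|\dvr X|\le C$. All constants depend only on $n$, $b$ and $\rho_0$.
\end{lemma}

\begin{proof}
By injectivity, $\rho$ is the distance to $\om$. Hence $\om$ has an exterior tangent ball of radius $\rho_0$ at each boundary point, and its principal curvatures satisfy $k_i\ge-1/\rho_0$. Therefore $dx=J\,d\rho\,ds$ with $J=\prod_i(1+\rho k_i)\ge2^{1-n}$ for $\rho\le\rho_0/2$.

Let $v\in W_2^1(B_b(0)\setminus\overline\om)$ vanish on $\p B_b(0)$, and extend it by zero. The set $G:=\{\dist(x,\om)\ge\rho_0/4\}$ is connected, since the exterior of $\om$ retracts onto it along the normals. Take a maximal $\rho_0/16$-separated subset of $G$. The closed balls of radius $\rho_0/16$ centred at its points cover $G$. The concentric balls of radius $\rho_0/8$ lie outside $\om$, and a bounded number of them meet $B_b(0)$. Each of the latter is therefore linked to a ball on which $v=0$ by a chain of bounded length, in which consecutive balls overlap in volume at least $c$. The Poincar\'e inequality along the chains gives $\|v\|_G\le C\|\nabla v\|_{\R^n\setminus\om}$. It remains to integrate over $\p\om$ the inequality
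\[
|v(y)|^2\le C\int_{\rho_0/4}^{\rho_0/2}|v(y+\rho\mathrm N)|^2\,d\rho+C\int_0^{\rho_0/2}|\nabla v(y+\rho\mathrm N)|^2\,d\rho
\]
and use $J\ge2^{1-n}$. This proves (\ref{A3}). Taking for $v$ a cut-off function, we get $|\p\om|\le C$.

Let $\chi$ be smooth, $\chi(0)=1$, and $\chi(\rho)=0$ for $\rho\ge\rho_0/2$. Put $X_0:=\chi(\rho)J^{-1}\nabla\rho$. For a smooth $\psi$, integration by parts in $\rho$ gives
\[
\int X_0\cdot\nabla\psi\,dx=-\int_{\p\om}\psi\,ds-\int\chi'(\rho)J^{-1}\psi\,dx .
\]
Thus $\dvr X_0=\chi'/J$ is bounded, $X_0$ has the required normal component on $\p\om$, and $\int\dvr X_0\,dx=-|\p\om|$. We obtain $X$ by adding a smooth radial field that vanishes in $B_1(0)$ and has total flux $|\p\om|$ through $\p B_{b_*}(0)$.
\end{proof}

\subsection{Estimates for the multiplier norms}

\begin{lemma}\label{lm:norms}
We have
\begin{equation}\label{chain}
\mu\le\kappa,\qquad \vr\le C\kappa,\qquad \kappa^2\le C\vr\|\b\|_{L_\infty(S)}.
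\end{equation}
Let $h>0$ be small.

(a) Suppose that $S$ is a disjoint union of sets $Q$ of diameter at most $h$ with $|Q|\ge ch^{n-1}$ and $|\int_Q\b\,ds|\le\d|Q|$. Then $\vr\le C(\d+h\|\b\|_{L_\infty(S)})$.

(b) Let $\phi\in C_0^\infty(B_1(0))$ be radial, with integral $1$ over the hyperplanes through the origin, and let $\phi_h(x):=h^{1-n}\phi(x/h)$. Then
\[
\vr\le Ch\|\b\|_{L_\infty(S)}+C\sup_{y\in S}\bigg|\int_S\b(x)\phi_h(x-y)\,ds\bigg|.
\]
\end{lemma}

\begin{proof}
The first inequality in (\ref{chain}) is obvious. The second holds because $W_2^1(S)$ extends boundedly to $W_2^1(\R^n)$. Multiplication by $\b$ has norm $\vr$ from $W_2^1(S)$ to its dual and norm $\|\b\|_{L_\infty(S)}$ in $L_2(S)$. Traces of functions in $W_2^1(\R^n)$ lie in $[W_2^1(S),L_2(S)]_{1/2}$, so the third inequality follows by interpolation \cite[Ch.~1]{LM}.

Put $F:=u\overline v$ and $\|F\|_*:=\|F\|_{W_1^1(S)}\le C\|u\|_{1,S}\|v\|_{1,S}$. In local charts one sees that
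\[
\iint_{x,y\in S,\ |x-y|\le h}|F(x)-F(y)|\,ds_x\,ds_y\le Ch^n\|F\|_* .
\]
In case (a) let $F_h$ be equal on each $Q$ to the mean of $F$ over $Q$. In case (b) let $F_h(x):=\int_S\phi_h(x-y)F(y)\,ds_y$, and note that $\int_S\phi_h(x-y)\,ds_y=1+O(h)$ for $x\in S$. In both cases $\|F-F_h\|_{L_1(S)}\le Ch\|F\|_*$. The integral $\int_S\b F_h\,ds$ is bounded by $\|F\|_{L_1(S)}$ times $\d$ in case (a), and times the supremum in case (b).
\end{proof}

\begin{proof}[Derivation of Theorem~\ref{th4} from Theorems~\ref{th1} and~\ref{th3}]
Take $\z_k:=1_{Q_k}/|Q_k|$. Then $|\b|\le C\eta^{n-1}$, and Lemma~\ref{lm:norms}(a) with $h=2R\e$ gives $\vr\le C\e\eta^{n-1}$. By (\ref{chain}), $\mu\le C\e^{1/2}\eta^{n-1}\le C\e^{1/2}\eta^{n/2}$. A unit ball centred on $S$ contains at least $c\e^{1-n}$ points $M_k$, so (\ref{sig}) gives $\sigma\asymp\e\eta+\e^{1/2}\eta^{n/2}$. It remains to apply the two theorems.
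\end{proof}

\subsection{A periodic perforation and a perforation with a gap}\label{ss:gap}

Let $\Om=\R^n$, $S=\{x_n=0\}$, $b=2$, and
\begin{equation}\label{per}
\om_k=B_{\e\eta}(M_k),\qquad M_k=(4\e k,3\e),\qquad k\in\mathbb{Z}^{n-1}.
\end{equation}
Let $Q_k\subset S$ be the cube of side $4\e$ centred at $4\e k$, and let $\z_k=1_{Q_k}/|Q_k|$. Then $\a^\e$ is a constant $\a\asymp\eta^{n-1}$, and Theorem~\ref{th4} applies with $\a^0=\a$.

Now take $\eta=1$ and $\a^0=\a$, and delete the cavities with $|4\e k|<h$, where $h=\e^{1/3}$. Then $\b=-\a1_G$, where $G$ is the union of the deleted cubes. Taking for $u=v$ a cut-off function at scale $h$, we get $\kappa\ge ch$. On the other hand, $W_2^2(\R^n)$ has traces in $L_{2(n-1)/(n-3)}(S)$, understood as $L_\infty(S)$ for $n=3$, and $W_2^1(\R^n)$ has traces in $L_{2(n-1)/(n-2)}(S)$. By the H\"older inequality, $\|u\|_G\le Ch\|u\|_2$ and $\|v\|_G\le Ch^{1/2}\|v\|_1$. Hence $\mu\le Ch^{3/2}$. Theorem~\ref{th1} gives $E_1\asymp\e^{1/2}$, whereas $\e^{1/2}+\kappa\ge c\e^{1/3}$.

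\section{Auxiliary lemmas}\label{s4}

Condition A1 yields the standard inequalities
\begin{equation}\label{tr}
\|u\|_S^2\le C\|u\|\,\|u\|_1,\qquad \|u\|_{\Pi_t}^2\le Ct\|u\|_1^2,\qquad \|u\|_{S\cap B}^2\le C\big(t^{-1}\|u\|_B^2+t\|\nabla u\|_B^2\big),
\end{equation}
where $t\le\tau_0$ and $B$ is a ball of radius $t$. The $L_1$-version of the last one also holds.

The balls $B^k$ are disjoint, and we put $\Theta:=\bigcup_kB^k$. The balls $\hat B^k$ have bounded overlap and lie in $\Pi_{2R\e}$. We denote by $\av{u}$ the mean of $u$ over the shell $K^k:=\{b_*r_k<|x-M_k|<br_k\}$, and by $\hat u_k$ its mean over $\hat B^k$. We fix $\chi_k\in C_0^\infty(B_{b_*r_k}(M_k))$ equal to $1$ on $B_{r_k}(M_k)$, with $|\nabla^j\chi_k|\le Cr_k^{-j}$ for $j\le2$. Condition A3 with $v=\chi_k$ gives
\[
m_k:=|\p\om_k|\le Cr_k^{n-1},\qquad 0\le\a^\e\le C\eta^{n-1}.
\]

\begin{lemma}\label{lm:loc}
For $v\in W_2^1(D^k)$ and $u\in W_2^1(\hat B^k)$,
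\begin{align}
\|v-\av v\|_{D^k}^2+r_k\|v-\av v\|_{\p\om_k}^2&\le Cr_k^2\|\nabla v\|_{D^k}^2,\label{l1}\\
\|u-\av u\|_{B^k}^2+r_k\|u-\av u\|_{S\cap B^k}^2&\le Cr_k^2\|\nabla u\|_{B^k}^2,\label{l2}\\
\int_S|u-\av u|^2\z_k\,ds&\le Cr_k^{2-n}\|\nabla u\|_{\hat B^k}^2.\label{l3}
\end{align}
\end{lemma}

\begin{proof}
In the shell $r_k<|x-M_k|<br_k$ the Poincar\'e inequality holds for $v-\av v$. Hence $g:=\chi_k(v-\av v)$ satisfies $\|\nabla g\|_{D^k}\le C\|\nabla v\|_{D^k}$, and A3 bounds its trace. The divergence theorem for the field $(x-M_k)|g|^2$ gives
\[
n\|g\|_{D^k}^2\le r_k\|g\|_{\p\om_k}^2+2br_k\|g\|_{D^k}\|\nabla g\|_{D^k}.
\]
This proves (\ref{l1}). Estimate (\ref{l2}) follows from the Poincar\'e inequality and (\ref{tr}). In the same way, $\int_S|u-\hat u_k|^2\z_k\,ds\le C\e^{2-n}\|\nabla u\|_{\hat B^k}^2$. Finally, the Hardy inequality
\begin{equation}\label{hb}
\int_{\hat B^k}\frac{|u-\hat u_k|^2}{|x-M_k|^2}\,dx\le C\|\nabla u\|_{\hat B^k}^2
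\end{equation}
gives $|\av u-\hat u_k|^2\le Cr_k^{2-n}\|\nabla u\|_{\hat B^k}^2$, and (\ref{l3}) follows.
\end{proof}

\begin{lemma}\label{lm:sigma}
Let $u\in W_2^1(\R^n)$. Each of the quantities
\[
\|u\|_\tht^2,\qquad \|u\|_\Theta^2,\qquad \sum_kr_k^n|\av u|^2,\qquad \sum_kr_k^n\int_S|u|^2\z_k\,ds
\]
is at most $C$ times any other plus $Cr^2\|\nabla u\|^2$. Inequalities (\ref{sig}) hold. The four quantities and $\sum_kr_k\|u\|_{S\cap B^k}^2$ are at most $C\sigma^2\|u\|_1^2$.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{l2}), (\ref{l3}) and $|\om_k|\ge c_1r_k^n$. Since $\sum_kr_k^n\z_k\le C\e\eta^n$, it implies the upper bound in (\ref{sig}). For the lower bound take $u=\chi_k$, and then a cut-off function equal to $1$ on $B_2(y)$. In particular, $r\le C\sigma$. Together with (\ref{tr}) this gives the last statement.
\end{proof}

Let $v\in W_2^1(\Om^\e)$ vanish on $\p\Om$. We define $\tilde v\in\Ho(\Om)$ by
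\[
\tilde v:=v-\sum_k\chi_k(v-\av v)\ \text{ in }\Om^\e,\qquad \tilde v:=\av v\ \text{ in }\om_k .
\]
Then $\tilde v=v$ outside $\Theta$ and $\av{\tilde v}=\av v$. By (\ref{l1}),
\begin{equation}\label{ext}
\|\tilde v\|\le C\|v\|_{\Om^\e},\qquad \|\nabla\tilde v\|+r^{-1}\|v-\tilde v\|_{\Om^\e}\le C\|\nabla v\|_{\Om^\e}.
\end{equation}
If $v\in\Ho(\Om)$, we apply this construction to its restriction. In that case $v-\tilde v=\sum_k\chi_k(v-\av v)$ in the whole of $\Om$.

\begin{lemma}\label{lm:ext}
For $v$ as above and $p\in W_2^1(\R^n)$,
\begin{gather}
\|v\|_{\p\tht}\le C\big(\eta^{\frac{n-1}2}\|\tilde v\|_S+r^{\frac12}\|\nabla v\|_{\Om^\e}\big),\label{trth}\\
|(p,v)_{\p\tht}-(\a^\e p,\tilde v)_S|\le C\sigma\|p\|_1\|v\|_{1,\Om^\e}.\label{prod}
\end{gather}
Another choice of $\z_k$ changes $\mu$ and $\kappa$ by at most $C\sigma$.
\end{lemma}

\begin{proof}
By (\ref{l1}) and (\ref{l3}),
\[
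\|v\|_{\p\tht}^2\le2\sum_km_k|\av v|^2+Cr\|\nabla v\|_{\Om^\e}^2\le4\int_S\a^\e|\tilde v|^2\,ds+Cr\|\nabla v\|_{\Om^\e}^2 .
\]
This gives (\ref{trth}). Now let $\pi$ be one of three measures of mass $m_k$: the area on $\p\om_k$, the measure $m_k|K^k|^{-1}dx$ on $K^k$, or $m_k\z_k\,ds$. Put $Y:=D^k$ in the first two cases and $Y:=\hat B^k$ in the third. Lemma~\ref{lm:loc} gives $\int|q-\av q|^2\,d\pi\le Cr_k\|\nabla q\|_Y^2$. Splitting off the means, we find
\begin{equation}\label{pi}
\begin{aligned}
\bigg|\int p\overline q\,d\pi-m_k\av p\overline{\av q}\bigg|\le{}&Cr_k^{n/2}\big(|\av p|\,\|\nabla q\|_Y+|\av q|\,\|\nabla p\|_Y\big)\\
&+Cr_k\|\nabla p\|_Y\|\nabla q\|_Y .
\end{aligned}
\end{equation}
We apply this to the first measure with $q=v$ and to the third with $q=\tilde v$. Summation over $k$ and Lemma~\ref{lm:sigma} give (\ref{prod}). Applying it to two measures of the third kind gives the last statement.
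\end{proof}

\begin{lemma}\label{lm:solv}
For $\l<\l_0$ and small $\e$, problems (\ref{Pe}) and (\ref{P0}) are uniquely solvable, and
\begin{equation}\label{mon}
\RE\big(\hf_{\Om^\e}(u-v,u-v)+(a(u)-a(v),u-v)_{\p\tht}\big)\ge c\|u-v\|_{1,\Om^\e}^2 .
\end{equation}
The analogous inequality holds for (\ref{P0}), and also for (\ref{P0}) with $\a^0$ replaced by $\a^\e$ or by $0$. The solutions are Lipschitz in $W_2^1$ with respect to the right hand side in the dual norm, uniformly in $\e$.
\end{lemma}

\begin{proof}
By (\ref{tr}), (\ref{ext}) and (\ref{trth}), $\|v\|_{\p\tht}^2\le C\|v\|_{\Om^\e}\|v\|_{1,\Om^\e}+C\e\|\nabla v\|_{\Om^\e}^2$. Together with (\ref{a}) and ellipticity this gives (\ref{mon}). For (\ref{P0}) one uses (\ref{tr}) alone. The operators are thus Lipschitz and strongly monotone, and such operators have Lipschitz inverses.
\end{proof}

Replacing $f$ by $f1_{\Om^\e}$ does not change $u_\e$, and it changes $u_0$ by at most $C\sigma\|f\|_\tht$ in $W_2^1(\Om)$. Hence, for all $f\in L_2(\Om)$,
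\begin{equation}\label{allf}
\begin{aligned}
\|u_\e-u_0\|_{1,\Om^\e}&\le E_1\|f\|_{\Om^\e}+C\sigma\|f\|_\tht,\\
\|u_\e-u_0\|_{\Om^\e}&\le E_0\|f\|_{\Om^\e}+C\sigma\|f\|_\tht.
\end{aligned}
\end{equation}

Next we introduce the weights and the number
\[
\g_k:=1_{\hat B^k}\Big(\frac{r_k}{r_k+|x-M_k|}\Big)^{n-1},\qquad \g:=\sum_k\g_k,\qquad \vt:=\e^2\eta^2+\e\eta^{n-1}.
\]
Clearly, $c1_\Theta\le\g\le C1_{\Pi_{2R\e}}$, $\int\g_k\,dx\le C\e r_k^{n-1}$ and $\sigma^2\le C\vt$.

\begin{lemma}\label{lm:gamma}
For $u\in W_2^1(\R^n)$ and $F\in W_1^1(\hat B^k)$,
\begin{equation}\label{gam}
\int\g|u|^2\,dx\le C\vt\|u\|_1^2,\qquad r_k^{n-1}\bigg|\av F-\int_SF\z_k\,ds\bigg|\le C\int\g_k|\nabla F|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $\g_k\le r_k^2|x-M_k|^{-2}$, inequality (\ref{hb}) gives
\[
\int\g_k|u|^2\,dx\le Cr_k^2\|\nabla u\|_{\hat B^k}^2+C\eta^{n-1}\|u\|_{\hat B^k}^2 .
\]
We sum over $k$ and use the second inequality in (\ref{tr}).

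For the second estimate, average over $x\in K^k$ the inequality \cite[Lemma~7.16]{GT}
\[
|F(x)-\hat F_k|\le C\int_{\hat B^k}|x-y|^{1-n}|\nabla F(y)|\,dy .
\]
This gives the required bound for $\av F-\hat F_k$. The trace and Poincar\'e inequalities in $L_1$ give $\int_S|F-\hat F_k|\z_k\,ds\le C\e^{1-n}\|\nabla F\|_{L_1(\hat B^k)}$. Finally, $r_k^{n-1}\e^{1-n}\le C\g_k$ in $\hat B^k$.
\end{proof}

Let $P:=-\dvr A\nabla+\Lambda$ with the Dirichlet condition on $\p\Om$. We take $\Lambda=1$ except where stated otherwise. We write $g\d_S$ for the functional $v\mapsto(g,v)_S$. The interior and transmission regularity theorems \cite[Thms.~4.16, 4.20]{McL}, applied in the uniform charts of $S$, give
\begin{equation}\label{reg}
\|P^{-1}F\|_{2,\Pi_{\tau_0}}\le C\|F\|,\qquad \|P^{-1}(G\d_S)\|_{2,\Pi_{\tau_0}\setminus S}\le C\|G\|_1 .
\end{equation}
The solution of (\ref{P0}) can be written as
\begin{equation}\label{rep}
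u_0=P^{-1}F+P^{-1}(g\d_S),\qquad \|F\|\le C\|f\|,\qquad g=-\a^0a(u_0),
\end{equation}
where $F=f-(\cL-P)u_0$. As $\a^0$ is only bounded, (\ref{reg}) does not apply to the second term. We use instead the following form of a classical property of the single layer potential.

\begin{lemma}\label{lm:layer}
If $g\in L_2(S)$, $z=P^{-1}(g\d_S)$ and $h\le\tau_0/2$, then
\[
\|z\|_{1,S}\le C\|g\|_S,\qquad \|z\|_{1,\Pi_h}\le Ch^{1/2}\|g\|_S .
\]
\end{lemma}

\begin{proof}
Let $0\le t\le\tau_0/2$. Denote by $H_t$ the space of traces on $S_t$ of functions in $W_2^1(\R^n)$, with the quotient norm. Then $H_t\subset L_2(S_t)\subset H_t'$. For $g\in H_0$ let $T_tg$ be the trace of $\nabla z$ on $S_t$ from the side $\tau>t$. By (\ref{reg}), $\|T_tg\|_{H_t}\le C\|g\|_{H_0}$.

We also have $\|z\|_1\le C\|g\|_{H_0'}$. For $\psi\in W_2^1(\R^n)$ supported in $\Pi_{\tau_0}$, Green's formula gives
\begin{align*}
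\int_{S_t}(A\nabla z\cdot\nu)\psi\,ds&=-\int_{\tau>t}(A\nabla z\cdot\nabla\psi+z\psi)\,dx,\\
\int_{S_t}(\nu_i\p_jz-\nu_j\p_iz)\psi\,ds&=\int_{\tau>t}(\p_iz\,\p_j\psi-\p_jz\,\p_i\psi)\,dx .
\end{align*}
The right hand sides are bounded by $C\|z\|_1\|\psi\|_1$. Moreover,
\[
(A\nu\cdot\nu)\p_jz=\nu_j(A\nabla z\cdot\nu)+\sum_i(A\nu)_i(\nu_i\p_jz-\nu_j\p_iz),
\]
and $A$, $\nu$ are Lipschitz. Hence $\|T_tg\|_{H_t'}\le C\|g\|_{H_0'}$.

Since $[H_t,H_t']_{1/2}=L_2(S_t)$ isometrically \cite[Ch.~1]{LM}, interpolation gives $\|T_tg\|_{S_t}\le C\|g\|_S$ uniformly in $t$. The side $\tau<0$ is treated in the same way. We take $t=0$ for the first estimate and integrate over $|t|<h$ for the second; the function $z$ itself is bounded by (\ref{tr}). The case $g\in L_2(S)$ follows by density.
\end{proof}

\begin{lemma}\label{lm:hardy}
(a) Let $U\in\Ho(\Om)$ and $PU\ge0$. Then $U\ge0$, and for all $\d>0$ and $v\in\Ho(\Om)$
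\begin{equation}\label{hardy}
\int_\Om\frac{|\nabla U|^2}{(U+\d)^2}|v|^2\,dx\le C\|v\|_1^2 ,
\end{equation}
where $C$ depends only on $A$ and $\Lambda$. The same holds for $1-\Delta$ in $\R^n$.

(b) If $g\in L_2(S)$, $|g|\le1$ and $\Lambda$ is large, then $|P^{-1}(g\d_S)|\le C\Lambda^{-1/2}$, with $C$ independent of $\Lambda$.
\end{lemma}

\begin{proof}
(a) Testing with the negative part of $U$ gives $U\ge0$. For $v\in C_0^\infty(\Om)$, testing with $|v|^2/(U+\d)$ gives
\[
c_0\int\frac{|\nabla U|^2|v|^2}{(U+\d)^2}\,dx\le2\int\frac{|A\nabla U||v|}{U+\d}|\nabla v|\,dx+\Lambda\|v\|^2 .
\]
This implies (\ref{hardy}) for such $v$, and Fatou's lemma gives the general case.

(b) It suffices to consider $0\le g\le1$. For $\phi:=(1-\Lambda^{1/2}|\tau|)_+^2$ we have
\[
-\dvr A\nabla\phi=4\Lambda^{1/2}(A\nu\cdot\nu)\d_S+O(\Lambda),
\]
where the last term is a function bounded by $C\Lambda$. Thus $P(\phi+K)\ge4c_0\Lambda^{1/2}\d_S$ for some $K>0$ independent of $\Lambda$. The weak maximum principle gives $0\le P^{-1}(g\d_S)\le(\phi+K)/(4c_0\Lambda^{1/2})$.
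\end{proof}

\section{Contribution of the cavities}\label{s5}

In this section we show that $\sigma$ bounds the error from above when $\b=0$, and from below in all cases. Let $u_*$ be the solution of (\ref{P0}) with $\a^0$ replaced by $\a^\e$.

\begin{lemma}\label{lm:star}
For all $f\in L_2(\Om)$ we have $\|u_*\|_{1,\Theta}+\|u_\e-u_*\|_{1,\Om^\e}\le C\sigma\|f\|$.
\end{lemma}

\begin{proof}
We use (\ref{rep}) for $u_*$. By (\ref{reg}) and Lemma~\ref{lm:sigma}, $\|P^{-1}F\|_{1,\Theta}\le C\sigma\|f\|$. Next,
\[
\e(\a^\e)^2\le C\e^{2-n}\sum_kr_k^{2n-2}\z_k\le C\sum_kr_k^n\z_k .
\]
Lemmas~\ref{lm:layer} and~\ref{lm:sigma} therefore give
\[
\|P^{-1}(g\d_S)\|_{1,\Theta}^2\le C\e\|\a^\e u_*\|_S^2\le C\sigma^2\|u_*\|_1^2 .
\]
This proves the bound for $\|u_*\|_{1,\Theta}$.

Put $w:=u_\e-u_*$. We test the problem for $u_\e$ with $w$, test the problem for $u_*$ with $\tilde w$, and subtract:
\begin{align*}
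\hf_{\Om^\e}(w,w)+(a(u_\e)-a(u_*),w)_{\p\tht}={}&\big[(f,w)_{\Om^\e}-(f,\tilde w)_\Om\big]-\big[\hf_{\Om^\e}(u_*,w)-\hf_\Om(u_*,\tilde w)\big]\\
&-\big[(a(u_*),w)_{\p\tht}-(\a^\e a(u_*),\tilde w)_S\big].
\end{align*}
Each bracket is at most $C\sigma\|f\|\,\|w\|_{1,\Om^\e}$ in modulus. For the first this follows from (\ref{ext}) and $\|\tilde w\|_\tht\le\sigma\|\tilde w\|_1$. The second involves only integrals over $\Theta$. For the third it is (\ref{prod}). It remains to apply (\ref{mon}).
\end{proof}

For the lower bounds we use functions vanishing on $S$, which are not affected by the delta-interaction. Let $U\in W_2^2(\R^n)$ be supported in $\Pi_{\tau_0}$, with $U=0$ on $S$. We put
\[
X:=\|\nabla U\|_\Theta,\qquad \d:=r\|U\|_{2,\tht}+\|U\|_\Theta+\|U\|_{\p\tht}+\e^{1/2}X .
\]

\begin{lemma}\label{lm:test}
We have
\begin{equation}\label{t1}
\|\nabla U\|_\tht^2\le C\big(E_1\|U\|_2+\d\big)X .
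\end{equation}
If $A_j\in W_\infty^1(\Om)$, then also
\begin{equation}\label{t0}
\|\nabla U\|_\tht^2\le CE_0\|U\|_2^2+C\d(X+\d).
\end{equation}
\end{lemma}

\begin{proof}
The function $U$ solves (\ref{P0}) with the right hand side $F:=\cL U$. We move the mass of $F$ out of the cavities by the operator
\[
\mathcal JF:=F1_{\Om^\e}+\sum_k\frac{1_{K^k}}{|K^k|}\int_{\om_k}F\,dx .
\]
It is bounded in $L_2$, and (\ref{l2}) gives $|(\mathcal JF-F,v)|\le Cr\|F\|_\tht\|\nabla v\|$. Let $u_\e$, $u_0$ correspond to $f:=\mathcal JF$. Put $w:=u_\e-u_0$ and $W:=\|w\|_{1,\Om^\e}$. By Lemma~\ref{lm:solv} and the trace inequalities,
\begin{equation}\label{small}
\|u_0-U\|_1+\|u_0\|_S+\|u_0\|_{\p\tht}\le C\d,\qquad \|u_\e\|_{\p\tht}\le C(W+\d).
\end{equation}
Since $f=0$ in $\tht$, for all $v\in\Ho(\Om)$ we have
\begin{equation}\label{I}
\hf_{\Om^\e}(w,v)+(a(u_\e),v)_{\p\tht}=\hf_\tht(u_0,v)+(\a^0a(u_0),v)_S .
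\end{equation}
Hence $|\hf_\tht(U,v)|\le C(W+\d)\|v\|_1$. Take $v=U-\tilde U$. Then $\nabla v=\nabla U$ in $\tht$, $\|v\|_1\le CX$ and $\|v\|\le CrX$. Therefore $\RE\hf_\tht(U,v)\ge c_0\|\nabla U\|_\tht^2-C\d X$. As $W\le CE_1\|U\|_2$, we obtain (\ref{t1}).

Now let $A_j\in W_\infty^1(\Om)$ and $F^*:=\cL^*U$, where $\cL^*$ is the formal adjoint of $\cL$. Then $|F^*-F|\le C(|U|+|\nabla U|)$. Integration by parts in the first order terms gives
\[
\hf_{\Om^\e}(w,U)-\overline{\hf_{\Om^\e}(U,w)}=(w,F^*-F)_{\Om^\e}+O(\|w\|_{\p\tht}\|U\|_{\p\tht}).
\]
Also,
\[
(w,\mathcal J(F^*-F))_{\Om^\e}-(w,F^*-F)_{\Om^\e}=(\tilde w,F^*-F)_\tht=O(\sigma W(X+\d)).
\]
Both remainders are $O(\d W)$, because $\sigma\le C\e^{1/2}$. Thus
\[
\RE(w,\mathcal JF^*)_{\Om^\e}\ge\RE\big((f,w)_{\Om^\e}-\hf_{\Om^\e}(U,w)\big)+\RE\hf_{\Om^\e}(w,U)-C\d W .
\]
By the equation for $u_\e$, (\ref{mon}) and (\ref{small}), the first term on the right equals
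\[
\RE\big(\hf_{\Om^\e}(u_\e-U,w)+(a(u_\e),w)_{\p\tht}\big)\ge cW^2-C\d W .
\]
By (\ref{I}) with $v=U$ and (\ref{small}), the second term equals
\[
\RE\big(\hf_\tht(u_0,U)-(a(u_\e),U)_{\p\tht}\big)\ge c_0\|\nabla U\|_\tht^2-C\d(X+\d+W).
\]
The terms containing $\d W$ are absorbed by $cW^2+C\d^2$. Since $|(w,\mathcal JF^*)_{\Om^\e}|\le CE_0\|U\|_2^2$, we arrive at (\ref{t0}).
\end{proof}

\begin{lemma}\label{lm:low}
We have $E_1\ge c\sigma$. If $A_j\in W_\infty^1(\Om)$, then $E_0\ge c\sigma^2$.
\end{lemma}

\begin{proof}
Choose $k$ with $r_k\ge r/2$. Let $U:=\chi_k\cdot(\tau-t)$, where $t=0$ if $B^k$ meets $S$ and $t=\tau(M_k)$ otherwise. Then $U=0$ on $S$, $|U|\le Cr$, and
\[
\|\nabla U\|_\tht^2=|\om_k|\ge cr^n,\qquad X\le Cr^{n/2},\qquad \|U\|_2\le Cr^{n/2-1},\qquad \d\le C\e^{1/2}r^{n/2}.
\]
For small $\e$, Lemma~\ref{lm:test} gives $E_1\ge cr$ and $E_0\ge cr^2$.

Next choose $g$ with $\|g\|_1=1$ and $\|g\|_\tht\ge\sigma/2$. By the inverse trace theorem \cite[Thm.~1.5.1.2]{Gr}, applied in the uniform charts, there is $U$ supported in $\Pi_{\tau_0}$ such that $\|U\|_2\le C$ and $U=0$, $\p_\nu U=g$ on $S$. In particular, $|\nabla U|=|g|$ on $S$. Applying Lemma~\ref{lm:sigma} to $g$, $\nabla U$ and $U$, we get
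\[
\sigma^2\le C(\|\nabla U\|_\tht^2+r^2),\qquad X\le C\sigma,\qquad \|U\|_\Theta\le Cr .
\]
By Lemma~\ref{lm:gamma} and the Cauchy--Schwarz inequality,
\[
\sum_kr_k^{n-1}|\av U|^2\le C\sum_kr_k^{1-n}\Big(\int\g_k|\nabla U|\,dx\Big)^2\le C\e\int\g|\nabla U|^2\,dx\le C\e\vt\le Cr^2 .
\]
The last step uses $n\ge3$. Now (\ref{l1}) gives $\|U\|_{\p\tht}^2\le C(r^2+rX^2)$, so that $\d\le C(r+\e^{1/2}\sigma)$. For small $\e$, Lemma~\ref{lm:test} yields $\sigma\le C(E_1+r)$ and $\sigma^2\le C(E_0+r^2)$. Combining these with the first step completes the proof.
\end{proof}

\section{Contribution of the delta-interaction}\label{s6}

For $p\in L_2(S)$ we put
\[
N(p):=\sup_v\frac{|(\b p,v)_S|}{\|v\|_1},\qquad \mu_a:=\sup_{0\ne f\in L_2(\Om)}\frac{N(a(u_0))}{\|f\|}.
\]
Up to a constant factor, it suffices to take $v\in C_0^\infty(\Pi_{\tau_0/2})$ here. Note that $\mu=\sup N(u)/\|u\|_2$. The function $a(u_0)$ need not belong to $W_2^2$ even piecewise, since $a$ is only Lipschitz and $\a^0$ is only bounded. Nevertheless, $\mu_a$ is comparable with $\mu$.

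\begin{lemma}\label{lm:mu}
We have $\mu_a\le C\mu$. If A4 holds, then $\mu\le C\mu_a$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} In (\ref{rep}) we have $|g|\le C_1|u_0|$. Let $U:=P^{-1}(|F|+C_1|u_0|\d_S)$. We split the real and imaginary parts of $F$ and $g$ into positive and negative parts. This gives
\[
u_0=\sum_{l=0}^3\mathrm i^lU_l,\qquad PU_l\ge0,\qquad 0\le U_l\le U .
\]
Since $|u_0|\in W_2^1(\R^n)$, estimates (\ref{reg}) apply to $U$. Extending $U$ from one side of $S$, we obtain $\hat U$ with $\hat U=U$ on $S$ and $\|\hat U\|_2\le C\|f\|$.

For $\d>0$ put $q:=a(u_0)/(U+\d)$. Then $|q|\le C$ and
\[
|\nabla q|\le C\bigg(1+\frac{|\nabla U|}{U+\d}+\sum_l\frac{|\nabla U_l|}{U_l+\d}\bigg).
\]
By (\ref{hardy}), $\|\overline qv\|_1\le C\|v\|_1$ uniformly in $\d$. Therefore
\[
|(\b Uq,v)_S|=|(\b\hat U,\overline qv)_S|\le C\mu\|f\|\,\|v\|_1 .
\]
As $|a(u_0)|\le CU$, we have $Uq\to a(u_0)$ in $L_2(S)$ as $\d\to0$. Hence $\mu_a\le C\mu$.

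\emph{Lower bound, step 1: truncation.} We split $(1-\Delta)u$ into four non-negative parts and use density. It then suffices to prove $N(U)\le C\mu_a\|U\|_2$ for $U=(1-\Delta)^{-1}F$, where $0\le F\in C_0^\infty(\R^n)$ and $F\not\equiv0$. Such a function $U$ is smooth and positive, and (\ref{hardy}) holds for it with $\d=0$.

Take a smooth $\Phi$ with $0\le\Phi\le1$, $\Phi(t)=0$ for $t\le1/4$ and $\Phi(t)=1$ for $t\ge1/2$. Take $\Psi\in C_0^\infty(1/2,2)$ with $\sum_{j\in\mathbb{Z}}2^j\Psi(2^{-j}t)=t$ for $t>0$. Put $\Phi_j:=\Phi(2^{-j}U)$ and $\Psi_j:=\Psi(2^{-j}U)$. Then $\Phi_j=1$ on $\supp\Psi_j$, and
\begin{equation}\label{dy}
\begin{aligned}
&\sum_j4^j\|\Phi_j\|_2^2\le C\|U\|_2^2+C\int\frac{|\nabla U|^4}{U^2}\,dx\le C\|U\|_2^2,\\
&\sum_j\|\Psi_jv\|_1^2\le C\|v\|_1^2+C\int\frac{|\nabla U|^2}{U^2}|v|^2\,dx\le C\|v\|_1^2 .
\end{aligned}
\end{equation}
In the first line we applied (\ref{hardy}) with the derivatives of $U$ in place of $v$.

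\emph{Step 2: solutions close to $t_i$ on a level set.} Fix $j$. Let $\chi=\chi(\tau)$ be a cut-off function equal to $1$ in $\Pi_{\tau_0/2}$ and supported in $\Pi_{\tau_0}$. Put $G_i:=t_i\chi\Phi_j$, where the $t_i$ are from A4. On the closed set $\{z\in\Ho(\Om):|z|\le a_1/a_0\}$ consider the map
\[
z\mapsto-P^{-1}\big(\a^0a(G_i+z)\d_S\big).
\]
Here we take $\Lambda$ large, independently of $j$, $U$ and $\e$. By Lemma~\ref{lm:hardy}(b) the map preserves the set. By (\ref{tr}) its Lipschitz constant in the energy norm of $P$ is at most $C\Lambda^{-1/2}\le1/2$. Hence it has a fixed point $z_i$, and $\|z_i\|_1\le C\|\Phi_j\|_1$.

The function $G_i+z_i$ solves (\ref{P0}) with $f=\cL G_i+(\cL-P)z_i$, and $\|f\|\le C\|\Phi_j\|_2$. Thus $p_i:=a(G_i+z_i)$ satisfies
\begin{equation}\label{Np}
N(p_i)\le C\mu_a\|\Phi_j\|_2 .
\end{equation}
As in the proof of the upper bound, $z_i$ is a linear combination of four supersolutions of $P$. They are bounded by Lemma~\ref{lm:hardy}(b). So (\ref{hardy}) with $\d=1$ gives
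\begin{equation}\label{zh}
\int|\nabla z_i|^2|v|^2\,dx\le C\|v\|_1^2 .
\end{equation}

\emph{Step 3: summation.} On $S\cap\supp\Psi_j$ we have $G_i=t_i$, so A4 gives $\max_i|p_i|\ge a_1$ there. Put
\[
q_i:=\frac{p_i}{\max\{a_1^2,\ \sum_l|p_l|^2\}}.
\]
Then $|q_i|\le C$, and $\sum_ip_i\overline{q_i}=1$ on $S\cap\supp\Psi_j$. In $\Pi_{\tau_0/2}\cap\supp\Psi_j$ we have $|\nabla q_i|\le C(1+\sum_l|\nabla z_l|)$. For $v\in C_0^\infty(\Pi_{\tau_0/2})$, inequalities (\ref{Np}) and (\ref{zh}) now give
\[
|(\b,\Psi_jv)_S|=\Big|\sum_i(\b p_i,q_i\Psi_jv)_S\Big|\le C\mu_a\|\Phi_j\|_2\|\Psi_jv\|_1 .
\]
Finally, $(\b U,v)_S=\sum_j2^j(\b,\Psi_jv)_S$, and this sum is finite. The Cauchy--Schwarz inequality and (\ref{dy}) yield $|(\b U,v)_S|\le C\mu_a\|U\|_2\|v\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Solvability is in Lemma~\ref{lm:solv}. The difference $y:=u_*-u_0$ satisfies
\begin{equation}\label{y}
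\hf_\Om(y,v)+(\a^\e(a(u_*)-a(u_0)),v)_S=-(\b a(u_0),v)_S,\qquad v\in\Ho(\Om).
\end{equation}
By monotonicity and the Lipschitz property, $\|y\|_1\asymp N(a(u_0))$. Lemma~\ref{lm:star} then gives
\[
\|u_\e-u_0\|_{1,\Om^\e}\le C(\sigma+\mu_a)\|f\|,
\]
and Lemma~\ref{lm:mu} gives (\ref{main}). If $a\equiv0$, then $\mu_a=0$.

For the lower bound we must show that $y$ cannot be concentrated in the cavities. We have $\hf_\Om(y,v)=(g,v)_S$ with $|g|\le C(|u_0|+|u_*|)$. Hence
\[
c\|y\|_1^2\le|\hf_\Om(y,\tilde y)|+|(g,y-\tilde y)_S| .
\]
By (\ref{ext}) the first term is at most $C\|y\|_1\|y\|_{1,\Om^\e}$. By (\ref{l2}) and Lemma~\ref{lm:sigma} the second is at most
\[
C\sum_kr_k^{1/2}\|g\|_{S\cap B^k}\|\nabla y\|_{B^k}\le C\sigma\|f\|\,\|y\|_1 .
\]
Thus $\|y\|_1\le C(\|y\|_{1,\Om^\e}+\sigma\|f\|)$. By Lemma~\ref{lm:star} and (\ref{allf}), this gives $\mu_a\le C(E_1+\sigma)$. Together with Lemma~\ref{lm:low} we obtain $E_1\asymp\sigma+\mu_a$ for every $a$. Under A4 we have $\mu_a\asymp\mu$, and the proof is complete.
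\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By (\ref{sig}), $\sigma\to0$. For fixed $\phi$, the integrals of $\phi(x-y)$ over $\p\tht$ and against $\a^\e\,ds$ differ by $O(\e)$, uniformly in $y$. So (iv) is equivalent to
\begin{equation}\label{weak}
\sup_y\bigg|\int_S\b(x)\phi(x-y)\,ds\bigg|\to0\qquad\text{for each }\phi\in C_0^\infty(\R^n).
\end{equation}
If (\ref{weak}) holds, Lemma~\ref{lm:norms}(b) gives $\limsup\vr\le Ch$ for every small $h$. Hence $\vr\to0$, and (iii) follows from (\ref{chain}). Statement (iii) implies (i) by (\ref{main}). Under A4, statement (i) implies $\mu\to0$. This gives (\ref{weak}): take $u=\phi(\cdot-y)$ and let $v$ be a cut-off function equal to $1$ on the support of $u$.

Clearly (i) implies (ii). Conversely, let $\|f\|=1$ and $f=0$ in $\tht$, and let $y=u_*-u_0$ as before. By (\ref{y}) and (\ref{tr}), $\|y\|_1^2\le C\|y\|_S\le C\|y\|^{1/2}$. By Lemma~\ref{lm:star}, $\|y\|\le\|y\|_{\Om^\e}+\sigma\|y\|_1\le E_0+C\sigma$. Therefore $E_1\le C\sigma+C(E_0+\sigma)^{1/4}$, and (ii) implies (i).

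Finally, let $S$ be compact. The functions $\a^\e$ are bounded in $L_\infty(S)$, so a subsequence converges weakly-$*$ to some $\a^0$. The translates of $\phi$ form a precompact set in $C(S)$. Hence (\ref{weak}) holds along this subsequence.
\end{proof}

\section{Convergence in the $L_2$-norm}\label{s7}

In this section we prove Theorem~\ref{th3}. The lower bound in (\ref{L2}) is in Lemma~\ref{lm:low}, and the estimate for arbitrary $f$ is in (\ref{allf}). It remains to prove the upper bounds and their sharpness.

\subsection{Upper bounds}

Let $\|f\|=1$ and $f=0$ in $\tht$. To control the nonlinear term, we estimate the error in $L_2(\Om)$ and in $L_2(S)$ simultaneously. Given $h\in L_2(\Om)$ and $g\in L_2(S)$ of norm at most $1$, let $V\in\Ho(\Om)$ solve the linear adjoint problem
\[
\hf_\Om(v,V)=(v,h)_\Om+(v,g)_S,\qquad v\in\Ho(\Om).
\]
Below $C_0$ denotes constants that are also independent of $\l$. For large $|\l|$ we have $Z^2:=\RE\hf_\Om(V,V)\ge\frac12(c_0\|\nabla V\|^2+|\l|\,\|V\|^2)$. By (\ref{tr}), $\|V\|+\|V\|_S\le C_0|\l|^{-1/4}Z$. Also $Z^2\le\|V\|+\|V\|_S$. Therefore
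\begin{equation}\label{VS}
\|V\|_S\le C_0|\l|^{-1/2}.
\end{equation}
Since $A_j\in W_\infty^1(\Om)$, we have $V=P^{-1}F+P^{-1}(g\d_S)$ with $\|F\|\le C$. By (\ref{reg}), (\ref{rep}) and Lemma~\ref{lm:layer},
\[
\|V\|_{1,S}+\|a(u_0)\|_{1,S}\le C .
\]

We first estimate $y=u_*-u_0$. Take $v=V$ in (\ref{y}), and then take the supremum over $h$ and $g$:
\[
\|y\|+\|y\|_S\le C_0|\l|^{-1/2}\|y\|_S+C\vr .
\]
If $|\l_0|$ is large enough, this gives
\begin{equation}\label{yL2}
\|u_*-u_0\|\le C\vr .
\end{equation}

Now let $w:=u_\e-u_*$, and assume $\|g\|_S\le\eta^{n-1}$. The single layer part of $u_*$ also has a density of norm at most $C\eta^{n-1}$. So (\ref{reg}) and Lemmas~\ref{lm:gamma} and~\ref{lm:layer} give
\begin{equation}\label{gV}
\int\g\big(|V|^2+|\nabla V|^2+|u_*|^2+|\nabla u_*|^2\big)\,dx\le C(\vt+\e\eta^{2n-2})\le C\vt .
\end{equation}
By identity (\ref{I}), written for $u_*$ and $\a^\e$,
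\[
(\tilde w,h)_\Om+(\tilde w,g)_S=I_1-I_2-I_3,
\]
where
\begin{align*}
I_1&:=\hf_\Om(\tilde w,V)-\hf_{\Om^\e}(w,V)+\hf_\tht(u_*,V),\\
I_2&:=(a(u_\e)-a(u_*),V)_{\p\tht},\\
I_3&:=(a(u_*),V)_{\p\tht}-(\a^\e a(u_*),V)_S .
\end{align*}
The term $I_1$ involves only integrals over $\Theta$, and Lemma~\ref{lm:star} gives $|I_1|\le C\sigma\|V\|_{1,\Theta}$. Moreover, $\|w-\tilde w\|_{\Om^\e}\le Cr\sigma\le C\sigma^2$.

If $a\equiv0$, then $u_*=u_0$ and $I_2=I_3=0$. We take $g=0$, so that $\|V\|_{1,\Theta}\le C\sigma$ by (\ref{reg}) and Lemma~\ref{lm:sigma}. This proves $E_0\le C\sigma^2$.

In the general case $|I_1|\le C\vt$ by (\ref{gV}). By (\ref{l2}), $\|V-\tilde V\|_S\le Cr^{1/2}$. Hence (\ref{trth}) gives
\begin{align*}
|I_2|&\le\big(C_0\eta^{\frac{n-1}2}\|\tilde w\|_S+Cr^{\frac12}\sigma\big)\big(C_0\eta^{\frac{n-1}2}\|V\|_S+Cr^{\frac12}\big)\\
&\le C_0|\l|^{-1/2}\eta^{n-1}\|\tilde w\|_S+C\vt .
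\end{align*}
Here we used (\ref{VS}), the bound $\|\tilde w\|_S\le C\sigma$, and $\sigma+r+\eta^{(n-1)/2}r^{1/2}\le C\vt^{1/2}$.

To estimate $I_3$, put $p:=a(u_*)$. Inequality (\ref{pi}) for the first two measures gives
\[
\big|(p,V)_{\p\om_k}-m_k\av{p\overline V}\big|\le C\|p\|_{1,B^k}\|V\|_{1,B^k}.
\]
Lemma~\ref{lm:gamma} gives
\[
m_k\bigg|\av{p\overline V}-\int_Sp\overline V\z_k\,ds\bigg|\le C\int\g_k\big(|\nabla p||V|+|p||\nabla V|\big)\,dx .
\]
Summing over $k$ and using (\ref{gV}), we get $|I_3|\le C\vt$.

We take the supremum over $h$ and $g$ and obtain
\[
\|\tilde w\|+\eta^{n-1}\|\tilde w\|_S\le C_0|\l|^{-1/2}\eta^{n-1}\|\tilde w\|_S+C\vt .
\]
If $|\l_0|$ is large enough, it follows that $\|w\|_{\Om^\e}\le C\vt$. Together with (\ref{yL2}), this proves the upper bound in (\ref{L2}).

\subsection{Sharpness}

Consider the perforation (\ref{per}) with $\cL=-\Delta-\l$, $a(x,u)=u$ and $\a^0=\a+d$, where $0\le d\le1$. Then $\b=-d$ and $\vr=d$. We already know that $E_0\ge c\sigma^2\ge c\e^2\eta^2$, so it remains to show that $E_0\ge c(\e\eta^{n-1}+d)$.

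Fix a non-zero $f\in C_0^\infty(\{x_n<-1\})$ with $f\ge0$. The variational principle for $u_\e$, with $u_0$ as a trial function, gives
\[
(f,u_\e)_{\Om^\e}\ge2(f,u_0)-\hf_{\Om^\e}(u_0,u_0)-\|u_0\|_{\p\tht}^2 .
\]
Since $(f,u_0)=\hf_\Om(u_0,u_0)+\a^0\|u_0\|_S^2$ and $\hf_\tht(u_0,u_0)\ge0$, we get
\begin{equation}\label{var}
(f,u_\e-u_0)_{\Om^\e}\ge(\a+d)\|u_0\|_S^2-\|u_0\|_{\p\tht}^2 .
\end{equation}
For $x_n\ge0$, the Fourier transform of $u_0$ in the first $n-1$ variables is
\[
\hat u_0(\xi,x_n)=\frac{e^{-qx_n}}{2q+\a^0}\int e^{qt}\hat f(\xi,t)\,dt,\qquad q:=(|\xi|^2-\l)^{1/2}.
\]
Hence $u_0$ and its derivatives decay rapidly in $x_n>0$, uniformly in $\e$. The function $Y(t):=\|u_0\|_{S_t}^2$ satisfies $Y(0)\ge c$ and $Y(t)\le e^{-2t|\l|^{1/2}}Y(0)$ for $t\ge0$. Taylor's formula on each sphere $\p\om_k$ and the midpoint rule give $\|u_0\|_{\p\tht}^2=\a\big(Y(3\e)+O(\e^2)\big)$. The right hand side of (\ref{var}) is therefore at least
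\[
\a\big(Y(0)-Y(3\e)\big)-C\a\e^2+dY(0)\ge c(\e\eta^{n-1}+d).
\]
This completes the proof of Theorem~\ref{th3}.

\begin{thebibliography}{99}

\bibitem{AP} C. Ann\'e, O. Post, Wildly perturbed manifolds: norm resolvent and spectral convergence, J. Spectr. Theory 11 (2021), 229--279.

\bibitem{B3} D. I. Borisov, Homogenization for operators with arbitrary perturbations in coefficients, J. Differential Equations 369 (2023), 41--93; arXiv:2206.09331.

\bibitem{B1} D. I. Borisov, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: strange term, Math. Methods Appl. Sci. 47:6 (2024), 4122--4164.

\bibitem{B2} D. I. Borisov, Operator estimates for non-periodically perforated domains: disappearance of cavities, Appl. Anal. 103:5 (2024), 859--873; arXiv:2210.12749.

\bibitem{BCD} D. Borisov, G. Cardone, T. Durante, Homogenization and norm-resolvent convergence for elliptic operators in a strip perforated along a curve, Proc. Roy. Soc. Edinburgh Sect. A 146 (2016), 1115--1158.

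\bibitem{BK} D. I. Borisov, J. K\v{r}\'i\v{z}, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: vanishing limit, Anal. Math. Phys. 13 (2023); arXiv:2204.04829.

\bibitem{BM1} D. I. Borisov, A. I. Mukhametrakhimova, Uniform convergence and asymptotics for problems in domains finely perforated along a prescribed manifold in the case of the homogenized Dirichlet condition, Sb. Math. 212:8 (2021), 1068--1121.

\bibitem{BM} D. I. Borisov, A. I. Mukhametrakhimova, Uniform convergence for problems with perforation along a given manifold and with a nonlinear Robin condition on the boundaries of cavities, Algebra i Analiz 35:4 (2023), 20--78; arXiv:2202.10767. Theorems and conditions are numbered as in the arXiv version.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.

\bibitem{GPS} D. G\'omez, M. E. P\'erez, T. A. Shaposhnikova, On homogenization of nonlinear Robin type boundary conditions for cavities along manifolds and associated spectral problems, Asymptot. Anal. 80 (2012), 289--322.

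\bibitem{Gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

\bibitem{KP} A. Khrabustovskyi, M. Plum, Operator estimates for homogenization of the Robin Laplacian in a perforated domain, J. Differential Equations 338 (2022), 474--517.

\bibitem{KT} A. Khrabustovskyi, J. Taskinen, Homogenization and operator estimates for Steklov problems in perforated domains, arXiv:2603.25094 (2026).

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol.~I, Springer, 1972.

\bibitem{MK} V. A. Marchenko, E. Ya. Khruslov, Homogenization of Partial Differential Equations, Birkh\"auser, 2006.

\bibitem{Ma} V. Maz'ya, Sobolev Spaces with Applications to Elliptic Partial Differential Equations, 2nd ed., Springer, 2011.

\bibitem{MV} V. G. Maz'ya, I. E. Verbitsky, The Schr\"odinger operator on the energy space: boundedness and compactness criteria, Acta Math. 188 (2002), 263--302.

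\bibitem{McL} W. McLean, Strongly Elliptic Systems and Boundary Integral Equations, Cambridge University Press, 2000.

\bibitem{Mu} A. I. Mukhametrakhimova, Operator estimates for non-periodic perforation along boundary: homogenized Dirichlet condition, Ufa Math. J. 16:4 (2024), 83--93.

\end{thebibliography}

\end{document}
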